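\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\title{Local Minima of the Logarithmic Energy \\ of $d+k$ Points on the Sphere in $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the local minima of the logarithmic energy of $d+k$ points on the unit sphere in $\R^d$, where $2\le k\le d$. Dragnev and Musin proved that for $k=2$ they are exactly the unions of two orthogonal regular simplices, and Musin conjectured the same description, with $k$ simplices, for every $k$. We prove that each union of $k$ orthogonal regular simplices is a strict local minimum, and that the converse is false. Other strict local minima exist whenever $k\ge 2668$ and $d-k$ exceeds an absolute constant. For each fixed $k\ge 2668$, the proportion of local minima having the conjectured form tends to zero as $d\to\infty$. The proofs use the Dziobek equations of the vortex problem to eliminate the positions, followed by Fourier analysis on a space of bivectors over $\F_2$. They require no machine computation.
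\end{abstract}

\tableofcontents

\section{Introduction}

Placing $n$ points on a sphere so as to maximize the product of their mutual distances is a problem that goes back to Whyte~\cite{whyte} and underlies Smale's seventh problem~\cite{smale}. The quantity to be minimized is the logarithmic energy, which on the two-sphere is the Hamiltonian of $n$ identical point vortices. Few exact solutions are known. They include the regular simplex and the cross-polytope in every dimension~\cite{ky,ck}, five points on $S^2$~\cite{dlt} and, recently, eight points on $S^2$~\cite{klt}. Less is known about local minima, which are the configurations at which descent methods stop.

In this paper we consider $n=d+k$ points on $S^{d-1}\subset\R^d$ with $2\le k\le d$. This is the range between the simplex and the cross-polytope. By a {\em sum of simplices} we mean a union of $k$ regular simplices, each inscribed in the sphere and centered at the origin, that span mutually orthogonal subspaces. An antipodal pair counts as a simplex. Sums of simplices are among the best packings classified by Kuperberg~\cite{kup}, and no two of their points make an acute angle.

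Extending~\cite{dlt,dragnev}, Dragnev and Musin~\cite{dm} proved that for $k=2$ the local minima are exactly the sums of simplices. Musin~\cite{musin} conjectured that this description holds for all $2\le k\le d$, and recorded the cases $3\le k\le d-1$ as open. Armentano et al.~\cite{arm} have since classified the critical configurations of at most six points using Gr\"obner bases, which confirms the case $d=k=3$.

We prove one half of the conjecture and disprove the other. Every sum of simplices is a strict local minimum. However, there is an absolute constant $C$ such that, for all $k\ge2668$ and all $d\ge k+C$, some strict local minimum contains two points making an acute angle. For fixed $k\ge 2668$ and large $d$, such minima far outnumber the sums of simplices. Table~\ref{table} summarizes the situation. We do not claim that $2668$ is the least possible value. In particular, we do not decide whether other local minima exist for $k=3$ and $d\ge4$.

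\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
Range & Local minima & Source\\
\hline
$k=2$ & exactly the sums of simplices & \cite{dm}\\
$d=k=3$ & only the octahedron & \cite{arm}\\
$2\le k\le d$ & include all sums of simplices & Theorem~\ref{thm:simplices}\\
$k=2668$, $n=2^{26}$ & include a transitive counterexample & Theorem~\ref{thm:explicit}\\
$k\ge2668$, $d\ge k+C$ & include a counterexample & Theorem~\ref{thm:main}\\
$k\ge 2668$ fixed, $d\to\infty$ & almost all are counterexamples & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Local minima of the logarithmic energy of $n=d+k$ points on $S^{d-1}$, counted up to congruence.}
\label{table}
\end{table}

Our starting point is the method used by Hampton, Roberts and Santoprete~\cite{hrs} to decide which relative equilibria of four vortices must be symmetric. For the logarithmic potential, the equations of Dziobek~\cite{dziobek} and of Albouy and Chenciner~\cite{ac} are rational in the squared mutual distances. They say that a shifted matrix of inverse squared distances has low rank. On the sphere this rank condition was observed in~\cite[Section~3]{dm}, where it was solved for $k=2$. We factor the matrix for arbitrary $k$ and take the factors as the unknowns; see~\cite{albouy} for this point of view on Dziobek configurations. This gives a function of $n$ vectors in $\R^k$ that bounds the energy from below and touches it at the configurations we construct. A local minimum can then be certified without using the positions.

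The counterexamples come from a subset $S$ of a vector space over $\F_2$ in which sums of two elements return to $S$ often, and in a well-mixed way. We take the decomposable bivectors, which generate the classical alternating forms graph~\cite{bcn}. Low-rank matrices over $\F_2$ play a related role in Golowich's construction of high-dimensional expanders~\cite{golowich}.

In Section~\ref{sec:crit} we derive the criterion for a local minimum and apply it to sums of simplices. Section~\ref{sec:alg} contains the Fourier computation. Section~\ref{sec:trans} gives a counterexample with explicit $n$, and Section~\ref{sec:clusters} treats all large $n$ and counts the solutions.

\section{Critical Configurations}\label{sec:crit}

A {\em configuration} $x$ consists of $n=d+k$ distinct points $x_i\in S^{d-1}$. Let $X$ be the $n\times d$ matrix with rows $x_i$, and let $G=XX^T=(g_{ij})$ be the Gram matrix. Put
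\[
s_{ij}=\tfrac12\|x_i-x_j\|^2=1-g_{ij},\qquad E(x)=-\sum_{i\ne j}\log s_{ij},
\]
where the sum runs over ordered pairs. Up to a positive factor and an additive constant, $E$ is the logarithmic energy. We call $x$ a {\em strict local minimum} if $E(x')>E(x)$ for every nearby $x'$ that is not congruent to $x$. We write $\one$ and $J$ for the vector and the matrix of ones, and $\|\cdot\|$ for the Euclidean or Frobenius norm.

\subsection{Using mutual distances as coordinates}

A critical point of $E$ satisfies
\[
\sum_{j\ne i}\frac{x_i-x_j}{s_{ij}}=(n-1)x_i ,
\]
so it is a central configuration for the logarithmic potential, and $\sum x_i=0$. Set $y_{ij}=1-1/s_{ij}$ for $i\ne j$, and choose the diagonal of $Y=(y_{ij})$ so that $Y\one=\one$. The equations become $YX=0$. Thus $Y$ has rank at most $k$ if the points span $\R^d$. For $k=2$ the matrix $Y-J/n$ has rank one, which is Dziobek's relation as used in~\cite{hrs}. This suggests looking for vectors $v_i\in\R^k$ with
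\begin{equation}\label{eq:dziobek}
\frac1{s_{ij}}=1-v_i\cdot v_j\qquad(i\ne j).
\end{equation}

From now on, $V$ is an $n\times k$ matrix with rows $v_i$, and $Y=VV^T$. We always assume that $y_{ij}<1$ for $i\ne j$. Define
\[
\psi(y)=-\log(1-y)-y,\qquad W(V)=-n+\sum_i y_{ii}-\sum_{i\ne j}\psi(y_{ij}).
\]

\begin{lemma}\label{lem:dual}
If $V^TX=0$, then $E(x)\ge W(V)$. Equality holds if and only if $\sum x_i=0$ and~\eqref{eq:dziobek} holds.
\end{lemma}

\begin{proof}
The function $\omega(t)=t-1-\log t$ is nonnegative and vanishes only at $t=1$. We have
\[
\omega\big(s_{ij}(1-y_{ij})\big)=-\log s_{ij}+\psi(y_{ij})-g_{ij}+g_{ij}y_{ij}.
\]
Moreover $\sum_{i\ne j}g_{ij}=\|\sum x_i\|^2-n$, and $\tr(GY)=0$ gives $\sum_{i\ne j}g_{ij}y_{ij}=-\sum_i y_{ii}$. Therefore
\[
E(x)-W(V)=\Big\|\sum_i x_i\Big\|^2+\sum_{i\ne j}\omega\big(s_{ij}(1-y_{ij})\big).\qedhere
\]
\end{proof}

To recover a configuration from $V$, we {\em define} $s_{ij}$ by~\eqref{eq:dziobek}, and define $G$ by $g_{ii}=1$ and $g_{ij}=1-s_{ij}=-\psi'(y_{ij})$. Then $\nabla W=2GV$. Since $\psi''(y_{ij})=s_{ij}^2$, the Hessian of $W$ is
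\begin{equation}\label{eq:H}
H(Z)=2\tr(Z^TGZ)-\sum_{i\ne j}s_{ij}^2\,\delta_{ij}^2,\qquad \delta=ZV^T+VZ^T.
\end{equation}
Let $L$ be the graph Laplacian with the nonnegative weights $\mu_{ij}=y_{ij}^2/(1-y_{ij})$. Its off-diagonal entries are $-\mu_{ij}$ and its row sums vanish. Since $g_{ij}+y_{ij}=-\mu_{ij}=g_{ij}y_{ij}$ for $i\neq j$, we have the identity
\begin{equation}\label{eq:GYL}
G+Y=I+L+\diag\big((GY)_{ii}\big).
\end{equation}

\begin{lemma}\label{lem:rec}
Let $V$ be a critical point of $W$ of rank $k$.
\begin{enumerate}
\item $G$ is the Gram matrix of a configuration $x(V)$ that spans $\R^d$ and satisfies $V^TX=0$.
\item $G\one$ is the orthogonal projection of $\one$ onto $(\im V)^\perp$, and each of its entries is $0$ or $1$.
\item If $G\one=0$, then $E(x(V))=W(V)$, and every nonzero eigenvalue of $G$ is greater than $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $GV=0$, so $GY=YG=0$ and~\eqref{eq:GYL} reads $G+Y=I+L$. Hence $G$ vanishes on $\im V$ and agrees with $I+L$ on the invariant subspace $(\im V)^\perp$. It is therefore positive semidefinite with kernel $\im V$, and has rank $d$. Its diagonal entries are $1$ and its other entries are less than $1$.

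(2) The identity $\one=G\one+Y\one$ proves the first claim. It also shows that $b=G\one$ satisfies $Gb=b$, and hence $Lb=0$. Thus $b$ takes a constant value $\beta$ on each component $U$ of the graph whose edges are the pairs with $y_{ij}\neq0$. The matrix $G$ is block diagonal with respect to these components, so $G\one_U=\beta\one_U$. Now $Gb=b$ gives $\beta^2=\beta$.

(3) The first claim follows from Lemma~\ref{lem:dual}. The vectors $\one_U$ span $\ker L$, and they now lie in $\ker G=\im V$. So $L$ is positive definite on $(\im V)^\perp$.
\end{proof}

\subsection{A criterion for local minima}

\begin{definition}
A critical point $V$ of $W$ is a {\em certificate} if it has rank $k$, if $G\one=0$, and if $H$ is positive definite on some complement $\T$ of $\{VM: M\in\R^{k\times k}\}$ in $\R^{n\times k}$.
\end{definition}

\begin{proposition}\label{prop:cert}
If $V$ is a certificate, then $x(V)$ is a strict local minimum of $E$.
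\end{proposition}

\begin{proof}
The map $Z\mapsto\im(V+Z)$ is a diffeomorphism from a neighborhood of $0$ in $\T$ onto a neighborhood of $\im V$ in the Grassmannian. If $x'$ is close to $x=x(V)$, then $X'$ has rank $d$ and $\ker X'^T$ is close to $\im V$. Hence $(V+Z)^TX'=0$ for some small $Z\in\T$. By Lemma~\ref{lem:dual} and the positivity of $H$ on $\T$,
\[
E(x')\ge W(V+Z)\ge W(V)=E(x).
\]
Equality in the second step forces $Z=0$. Equality in the first then forces $x'$ to have the same mutual distances as $x$.
\end{proof}

\subsection{Orthogonal sums}

For a certificate $V$, let $\gamma(V)$ be the least nonzero eigenvalue of $G$, and let $\nu(V)$ be the largest eigenvalue of $Y$.

\begin{lemma}\label{lem:sum}
Let $V_1,\dots,V_l$ be certificates, possibly of different sizes, such that $\gamma(V_a)>\nu(V_b)$ whenever $a\ne b$. Then the block diagonal matrix $V=V_1\oplus\dots\oplus V_l$ is a certificate, and $x(V)$ is the union of the $x(V_a)$ placed in mutually orthogonal subspaces.
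\end{lemma}

\begin{proof}
The matrix $G$ is block diagonal with blocks $G_a$, so only the Hessian needs checking. Let $\T$ consist of the block matrices $Z$ with $Z_{aa}\in\T_a$ and $V_a^TZ_{ab}=0$ for $a\ne b$. This is a complement of the required kind. For $a\ne b$, the $(a,b)$ block of $\delta$ is $Z_{ab}V_b^T+V_aZ_{ba}^T$, and these two terms are orthogonal. Since $s_{ij}=1$ between different blocks,
\[
H(Z)\ge\sum_aH_a(Z_{aa})+2\sum_{a\ne b}\big(\gamma(V_a)-\nu(V_b)\big)\|Z_{ab}\|^2 .\qedhere
\]
\end{proof}

This gives the half of the conjecture that is true. The case $k=2$ is due to Dragnev and Musin~\cite{dm}.

\begin{theorem}\label{thm:simplices}
Every sum of simplices is a strict local minimum of $E$, whatever the sizes of the simplices.
\end{theorem}

\begin{proof}
For $m\ge2$, let $V$ be the single column $\one/\sqrt m\in\R^m$. Then $G=\gamma(I-J/m)$ with $\gamma=m/(m-1)$, which is the Gram matrix of the regular simplex. We have $GV=0$, $s_{ij}=\gamma$ and $\nu(V)=1$. For $0\ne z\perp\one$,
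\[
H(z)=2\gamma\|z\|^2-\frac{\gamma^2}{m}\sum_{i\ne j}(z_i+z_j)^2=\frac{2\gamma}{m-1}\|z\|^2>0 .
\]
Thus $V$ is a certificate. Now apply Lemma~\ref{lem:sum} and Proposition~\ref{prop:cert}.
\end{proof}

\section{Algebraic Techniques}\label{sec:alg}

When the entries of $Y$ are small, the leading terms of $W+n$ are $\tr Y-\frac12\|Y\|^2$. They are stationary when $Y$ is an orthogonal projection, and take the same value at all projections of rank $k$. The next terms are $\frac12\sum y_{ii}^2-\frac13\sum y_{ij}^3$. In this section we find a projection, with some negative entries, at which these terms have a nondegenerate local minimum.

\subsection{Projections spanned by characters}

Let $\A=\F_2^q$ and $N=2^q$. The characters $\chi_\tau(a)=(-1)^{\tau\cdot a}$, $\tau\in\A$, give an orthonormal basis $e_\tau=\chi_\tau/\sqrt N$ of $\R^\A$. Fix $S\subset\A$ with $0\in S$ and $|S|=k$. Let $F_0$ be the $N\times k$ matrix with columns $e_\sigma$, $\sigma\in S$, and put
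\[
P=F_0F_0^T,\qquad \rho(\tau)=\#\{(\sigma,\sigma')\in S^2:\sigma+\sigma'=\tau\}.
\]
Thus $NP_{ab}=\sum_{\sigma\in S}\chi_\sigma(a+b)$ is an integer. The Laplacian with weights $P_{ab}^2$ is $L_0=(k/N)I-(P_{ab}^2)$, and
\begin{equation}\label{eq:L0}
NL_0\,e_\tau=\big(k-\rho(\tau)\big)e_\tau .
\end{equation}

For an $N\times k$ matrix $F$, define
\[
\varphi(F)=\frac N2\sum_a(FF^T)_{aa}^2-\frac N3\sum_{a,b}(FF^T)_{ab}^3 .
\]
For $Z$ with $F_0^TZ=0$ and a small symmetric $k\times k$ matrix $B$, put
\begin{equation}\label{eq:chart}
F(Z,B)=(F_0+Z)(I+Z^TZ)^{-1/2}(I+B)^{1/2},
\end{equation}
so that $F^TF=I+B$. Write column $\sigma$ of $Z$ as $\sum_{\tau\notin S}z_{\tau\sigma}e_\tau$.

\begin{lemma}\label{lem:taylor}
At $(Z,B)=(0,0)$ we have $\nabla_B\varphi=\diag(k-\rho(\sigma))$. Moreover $\varphi(F(Z,0))=\varphi(F_0)+Q(Z)+O(\|Z\|^3)$, where, with $\delta=ZF_0^T+F_0Z^T$,
\begin{equation}\label{eq:Q}
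Q(Z)=\sum_{\tau,\sigma}\big(\rho(\sigma)-\rho(\tau)\big)z_{\tau\sigma}^2+\frac N2\sum_a\delta_{aa}^2-N\sum_{a,b}P_{ab}\delta_{ab}^2 .
\end{equation}
\end{lemma}

\begin{proof}
If $FF^T=P+\Delta$, then
\[
\varphi(F)-\varphi(F_0)=N\tr(L_0\Delta)+\frac N2\sum_a\Delta_{aa}^2-N\sum_{a,b}P_{ab}\Delta_{ab}^2+O(\|\Delta\|^3).
\]
For $Z=0$ we have $\Delta=F_0BF_0^T$. For $B=0$ we have
\[
\Delta=\delta+ZZ^T-F_0Z^TZF_0^T+O(\|Z\|^3).
\]
Both claims now follow from~\eqref{eq:L0}, which in particular gives $\tr(L_0\delta)=0$.
\end{proof}

The positivity of $Q$ can be reduced to that of a single $k\times k$ matrix. For $h\in\A$, let $T^h$ be the matrix indexed by $S$ whose $(\sigma,\sigma')$ entry is $1$ if $\sigma+\sigma'+h\in S$ and $0$ otherwise. Put
\begin{equation}\label{eq:K}
K=\diag(\rho(\sigma))+2(J-T^0).
\end{equation}

\begin{lemma}\label{lem:fourier}
Suppose that all eigenvalues of $K$ are at least $\kappa$, and that $\rho(\tau)\le\rho_*$ for all $\tau\notin S$. Then $Q(Z)\ge(\kappa-3\rho_*)\|Z\|^2$.
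\end{lemma}

\begin{proof}
For $h\in\A$, define $u^h\in\R^S$ by $u^h_\sigma=z_{\sigma+h,\sigma}$ if $\sigma+h\notin S$, and $u^h_\sigma=0$ otherwise. Then $\sum_h\|u^h\|^2=\|Z\|^2$. Since $\delta_{aa}=\frac2N\sum_h\chi_h(a)\sum_\sigma u^h_\sigma$, Parseval's identity gives
\[
\frac N2\sum_a\delta_{aa}^2=2\sum_h(u^h)^TJu^h .
\]

Let $\hat\delta_{\alpha\beta}=e_\alpha^T\delta e_\beta$. Multiplication by $\chi_\theta$ sends $e_\alpha$ to $e_{\alpha+\theta}$, so
\[
N\sum_{a,b}P_{ab}\delta_{ab}^2=\sum_{\theta\in S}\sum_{\alpha,\beta}\hat\delta_{\alpha\beta}\,\hat\delta_{\alpha+\theta,\beta+\theta}.
\]
The two factors have the same index sum $h=\alpha+\beta$. The only entries with index sum $h$ that can be nonzero are $\hat\delta_{\sigma,\sigma+h}=\hat\delta_{\sigma+h,\sigma}=u^h_\sigma$, where $\sigma\in S$ and $\sigma+h\notin S$. The last display therefore equals $2\sum_h(u^h)^T(T^0+T^h)u^h$. Consequently,
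\[
Q(Z)=\sum_h\Big[(u^h)^TKu^h-\sum_\sigma\rho(\sigma+h)(u^h_\sigma)^2-2(u^h)^TT^hu^h\Big].
\]
On the support of $u^h$ we have $\rho(\sigma+h)\le\rho_*$. The matrix $T^h$ is symmetric with nonnegative entries, and its row $\sigma$ has sum $\rho(\sigma+h)$. Hence $(u^h)^TT^hu^h\le\rho_*\|u^h\|^2$, and the lemma follows.
\end{proof}

\subsection{Decomposable bivectors}

For $r\ge7$, let
\[
S_r=\{\xi\wedge\eta:\ \xi,\eta\in\F_2^r\}\subset\Lambda^2\F_2^r .
\]
The nonzero elements of $S_r$ correspond bijectively to the planes (two-dimensional subspaces) of $\F_2^r$. Thus $S_r$ and its span $\Lambda^2\F_2^r$ have
\[
k_r=1+\tfrac13(2^r-1)(2^{r-1}-1)\qquad\mbox{and}\qquad N_r=2^{r(r-1)/2}
\]
elements, respectively. In particular, $k_7=2668$ and $N_7=2^{21}$.

\begin{lemma}\label{lem:biv}
Let $r\ge7$, let $\A$ contain $\Lambda^2\F_2^r$ as a subspace, and let $S=S_r$. Then $K$ is positive definite,
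\[
Q(Z)\ge(2^{r-1}-56)\|Z\|^2\ge8\|Z\|^2,
\]
and $P$ has a negative entry.
\end{lemma}

\begin{proof}
The bivectors of two distinct planes have their sum in $S$ if the planes share a nonzero vector. Otherwise the sum has rank four. A plane has three nonzero vectors, each lying in $2^{r-1}-1$ planes. Counting also the pairs $(0,\sigma)$ and $(\sigma,0)$, we get
\[
\rho(\sigma)=3(2^{r-1}-2)+2\quad(\sigma\in S,\ \sigma\ne0),\qquad\rho(0)=k_r .
\]

The row and column of $J-T^0$ indexed by $0$ vanish. Let $R$ be the incidence matrix with rows indexed by planes and columns by nonzero vectors. On the nonzero elements of $S$ we have $J-T^0=J+2I-RR^T$. This matrix has nonnegative entries and constant row sums, so its eigenvalue on the constants is nonnegative. Since $R^TR=(2^{r-1}-2)I+J$, its other eigenvalues are at least $4-2^{r-1}$. It follows that all eigenvalues of $K$ are at least
\[
\kappa=(3\cdot2^{r-1}-4)+2(4-2^{r-1})=2^{r-1}+4 .
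\]

Next let $\tau\notin S$ with $\rho(\tau)>0$. Then $\tau$ has rank four, and in any representation $\tau=\sigma+\sigma'$ the two planes are complementary in the four-dimensional support of $\tau$. That space has $35\cdot16$ ordered pairs of complementary planes. It has $63-35=28$ bivectors of rank four, which its linear group permutes transitively. Hence $\rho(\tau)=35\cdot16/28=20$. Lemma~\ref{lem:fourier} with $\rho_*=20$ gives the bound on $Q$.

Finally, $\sum_bP_{0b}\chi_\tau(b)$ equals $1$ for $\tau\in S$ and $0$ otherwise. Suppose that all $P_{0b}$ were nonnegative. They sum to $1$, so every $\chi_\sigma$ with $\sigma\in S$ would equal $1$ wherever $P_{0b}>0$. The same would then hold for $\chi_{\sigma+\sigma'}$, and $S$ would be closed under addition. It is not.
\end{proof}

\section{Transitive Local Minima}\label{sec:trans}

In this section we place one point at each element of $\A$. The symmetry reduces the equations to a small fixed point problem, and all error terms can be bounded explicitly.

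\begin{theorem}\label{thm:explicit}
Let $k=2668$ and $n=2^q$ with $q\ge26$. Then $E$ has a strict local minimum of $n$ points on the sphere in $\R^{n-k}$ whose symmetry group is transitive and in which two points make an acute angle. In particular, it is not a sum of simplices.
\end{theorem}

\begin{proof}
Take $\A=\F_2^q$, $N=n$ and $S=S_7$, and put $p=k/n<10^{-4}$.

{\em The critical point.} For $(\nu_\sigma)\in[1,1+3p]^S$, let $V=F_0\diag(\sqrt{\nu_\sigma})$. Then $y_{ij}$ depends only on $i+j$, so $G$ and $L$ are diagonal in the basis $e_\tau$. Write $Le_\tau=\ell_\tau e_\tau$. Using $\sum_jy_{ij}^2=\frac1n\sum_\sigma\nu_\sigma^2$, we find
\begin{equation}\label{eq:bounds}
|y_{ij}-P_{ij}|\le3p^2,\qquad|y_{ij}|\le1.001p,\qquad\sum_{j\ne i}\mu_{ij}\le1.001p .
\end{equation}
The last bound gives $0\le\ell_\tau\le3p$. By Brouwer's theorem we can choose the $\nu_\sigma$ so that $\nu_\sigma=1+\ell_\sigma$ for all $\sigma\in S$.

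The number $c=(GY)_{ii}$ does not depend on $i$, and~\eqref{eq:GYL} gives $Ge_\sigma=ce_\sigma$ for $\sigma\in S$. Hence $nc=\tr(GY)=c\sum_\sigma\nu_\sigma$. Since $\sum_\sigma\nu_\sigma<n$, we get $c=0$. Thus $GV=0$, and $G\one=0$ because $0\in S$.

{\em The Hessian.} Let $\T=\{Z:F_0^TZ=0\}$. For $Z\in\T$, put $Z'=Z\diag(\nu_\sigma^{-1/2})$. The matrix $\delta$ associated with $Z'$ in~\eqref{eq:H} is $ZF_0^T+F_0Z^T$, and $\|\delta\|^2=2\|Z\|^2$. Since $Ge_\tau=(1+\ell_\tau)e_\tau$ for $\tau\notin S$,
\[
H(Z')=2\sum_{\tau,\sigma}\frac{\ell_\tau-\ell_\sigma}{1+\ell_\sigma}\,z_{\tau\sigma}^2+\sum_i\delta_{ii}^2-\sum_{i\ne j}(s_{ij}^2-1)\delta_{ij}^2 .
\]
We compare this with $2Q(Z)/n$. There are three differences.

First, the Cauchy--Schwarz inequality gives $\sum_j|y_{ij}^2-P_{ij}^2|\le3(2+3p)p^2$, while~\eqref{eq:bounds} gives $\sum_{j\ne i}|\mu_{ij}-y_{ij}^2|=\sum_{j\ne i}|y_{ij}|\mu_{ij}\le1.01p^2$. So $L-L_0$ has operator norm at most $15p^2$. Removing the denominator $1+\ell_\sigma$ changes a coefficient by at most $9p^2$. By~\eqref{eq:L0},
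\[
\left|\frac{\ell_\tau-\ell_\sigma}{1+\ell_\sigma}-\frac{\rho(\sigma)-\rho(\tau)}n\right|\le39p^2 .
\]
Second, for $i\ne j$ we have
\[
|s_{ij}^2-1-2P_{ij}|\le\frac{y_{ij}^2(3-2y_{ij})}{(1-y_{ij})^2}+6p^2\le10p^2 .
\]
Third, the last sum in~\eqref{eq:Q} includes diagonal terms. The rows of $F_0$ have squared length $p$, so these terms contribute $2p\sum_i\delta_{ii}^2\le8p^2\|Z\|^2$ in absolute value.

Adding the errors and using Lemma~\ref{lem:biv}, we obtain
\[
H(Z')\ge\Big(\frac{16}n-(78+20+8)p^2\Big)\|Z\|^2=\frac{16n-106k^2}{n^2}\,\|Z\|^2 .
\]
The coefficient is positive, because $106k^2=754\,531\,744<2^{30}\le16n$. Thus $V$ is a certificate, and $x(V)$ is a strict local minimum.

{\em The shape.} The translations of $\A$ preserve $G$, so they act transitively on $x(V)$ by isometries. By Lemma~\ref{lem:biv}, some $P_{ij}$ is at most $-1/n$. Since $3p^2<1/n$, we have $y_{ij}<0$ and therefore $g_{ij}>0$.
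\end{proof}

\section{Local Minima with Unequal Clusters}\label{sec:clusters}

To reach every large $n$, we attach to each element of $\A$ a cluster of points having the same vector $v_i$. The clusters need only have roughly equal sizes. This freedom also produces a large number of solutions.

\subsection{Existence}

Fix $r\ge7$, and let $\A=\Lambda^2\F_2^r$, $N=N_r$, $S=S_r$ and $k=k_r$.

\begin{proposition}\label{prop:clusters}
There is $\eta>0$ with the following property. Suppose that $\{1,\dots,n\}$ is divided into clusters of sizes $m_a$, $a\in\A$, where $n>1/\eta$ and $|m_a/n-1/N|<\eta$ for all $a$. Then there is an $n\times k$ certificate $V$ with $\nu(V)<2$ such that
\begin{equation}\label{eq:shape}
|n\,g_{ij}+NP_{ab}|<\tfrac12
\end{equation}
whenever $i\ne j$ belong to the clusters $a$ and $b$, respectively.
\end{proposition}

\begin{proof}
Put $\eps=1/n$ and $w_a=m_a/n$, and let $w^0$ be the vector with all entries $1/N$. All limits below are taken as $(w,\eps)\to(w^0,0)$.

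{\em The critical point.} Set $v_i=\sqrt\eps\,f_a$ for $i$ in cluster $a$. Let $F$ be the $N\times k$ matrix with rows $\sqrt{w_a}\,f_a$, so that $V^TV=F^TF$, and put $t_{ab}=f_a\cdot f_b$. The functions
\[
\psi_2(y)=\psi(y)/y^2,\qquad\psi_3(y)=\big(\psi(y)-y^2/2\big)/y^3
\]
are analytic at $0$, with values $1/2$ and $1/3$ there. Separating the terms $i=j$ from a sum over all pairs gives the exact formula
\begin{equation}\label{eq:W}
W=-n+\frac k2-\frac12\|F^TF-I\|^2+\eps\,\Phi,
\end{equation}
where
\[
\Phi=\sum_aw_at_{aa}^2\,\psi_2(\eps t_{aa})-\sum_{a,b}w_aw_b\,t_{ab}^3\,\psi_3(\eps t_{ab}).
\]
The function $\Phi$ is analytic in $(F,w,\eps)$ near $(F_0,w^0,0)$, and $\Phi(F,w^0,0)=\varphi(F)$.

The map $(Z,B,O)\mapsto F(Z,B)O$, with $F(Z,B)$ as in~\eqref{eq:chart} and $O$ orthogonal, is a local diffeomorphism at $(0,0,I)$. The function $W$ does not depend on $O$. So the critical point equations of~\eqref{eq:W} are
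\begin{equation}\label{eq:ift}
B=\eps\,\nabla_B\Phi,\qquad\nabla_Z\Phi=0 .
\end{equation}
By Lemma~\ref{lem:taylor}, the point $(Z,B)=(0,0)$ solves them when $(w,\eps)=(w^0,0)$. The Jacobian there is block triangular. Its diagonal blocks are the identity and the Hessian of $Q$, which is positive definite by Lemma~\ref{lem:biv}. The implicit function theorem gives a solution with
\begin{equation}\label{eq:limits}
Z\to0,\qquad B/\eps\to\diag(k-\rho(\sigma)),\qquad f_a\to(\chi_\sigma(a))_{\sigma\in S}.
\end{equation}
By symmetry, the gradient of $W$ at the resulting $V$ is constant on clusters. Hence $V$ is a critical point of $W$ on all of $\R^{n\times k}$. For small $\eta$ it has rank $k$, it satisfies $\nu(V)<2$, and~\eqref{eq:shape} holds because $t_{ab}\to NP_{ab}$.

{\em The center of mass.} By Lemma~\ref{lem:rec}, $G\one$ has entries $0$ and $1$, and it is constant on clusters. If it is nonzero, then $\|G\one\|^2/n\ge\min_aw_a$. By the same lemma, $\|G\one\|^2/n$ is the squared distance from the vector $(\sqrt{w_a})$ to $\im F$. This tends to zero, since $e_0$ is a column of $F_0$. Thus $G\one=0$ for small $\eta$.

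{\em The Hessian.} Let $\T'$ be the space of variations of $V$ obtained by varying $Z$ in~\eqref{eq:chart} with $B$ fixed. Since $Z\mapsto\im F(Z,B)$ is a chart of the Grassmannian, $\T'$ is a complement of $\{VM\}$ among the matrices that are constant on clusters. Let $\T''$ consist of the matrices whose rows sum to zero over each cluster. Then $\T'\oplus\T''$ is a complement of $\{VM\}$ in $\R^{n\times k}$. The two summands are orthogonal for $H$, as one sees by averaging over the permutations within clusters.

Because $V$ is critical, the restriction of $H$ to $\T'$ is $\eps\,\partial_Z^2\Phi$. The form $\partial_Z^2\Phi$ tends to $2Q$, so $H$ is positive definite on $\T'$ for small $\eta$.

Now take $U\in\T''$ with rows $u_i$, and put $s_{ab}=1/(1-\eps t_{ab})$, including the case $a=b$. For $i$ in cluster $a$, row $i$ of $GU$ is $s_{aa}u_i$. In the second term of~\eqref{eq:H}, add and subtract the terms $i=j$ with weight $s_{aa}^2$. The mixed products $(u_i\cdot v_j)(v_i\cdot u_j)$ then sum to zero over each pair of clusters. This leaves
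\[
H(U)=2\sum_a\ \sum_{i\mbox{\scriptsize\ in cluster }a}u_i^TK_au_i,
\]
where
\[
K_a=s_{aa}I+2\eps s_{aa}^2f_af_a^T-\sum_bw_bs_{ab}^2f_bf_b^T .
\]
Since $\sum_bw_bf_bf_b^T=I+B$, we have
\[
K_a/\eps=t_{aa}I-B/\eps+2f_af_a^T-2\sum_bw_bt_{ab}f_bf_b^T+O(\eps).
\]
Let $D_a=\diag(\chi_\sigma(a))$. By~\eqref{eq:limits}, the first two terms together tend to $\diag(\rho(\sigma))$, and the third tends to $2D_aJD_a$. By the orthogonality of characters, the fourth tends to $-2D_aT^0D_a$. Hence $K_a/\eps\to D_aKD_a$, with $K$ as in~\eqref{eq:K}. This matrix is positive definite by Lemma~\ref{lem:biv}. So $H$ is positive definite on $\T''$ for small $\eta$, and $V$ is a certificate.
\end{proof}

\subsection{Counting the solutions}

Adding antipodal pairs to these configurations gives our main result.

\begin{theorem}\label{thm:main}
Consider $d+k$ points on $S^{d-1}$.
\begin{enumerate}
\item There is an absolute constant $C$ such that, for all $k\ge2668$ and all $d\ge k+C$, the energy $E$ has a strict local minimum in which two points make an acute angle. It is not a sum of simplices.
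\item Fix $k\ge2668$, and let $r$ be the largest integer with $k_r\le k$. There is $c_k>0$ such that, for all large $d$, there are at least $c_k\,d^{N_r-1}$ pairwise noncongruent strict local minima of this kind. Here $N_r>k^{3/2}$, whereas there are at most $d^{k-1}$ noncongruent sums of simplices.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $r\ge7$ with $k_r\le k$, and put $n_0=d-k+2k_r$. Suppose that $V_0$ is an $n_0\times k_r$ certificate given by Proposition~\ref{prop:clusters}. Then $\nu(V_0)<2$, and $\gamma(V_0)>1$ by Lemma~\ref{lem:rec}. An antipodal pair has a certificate with $\gamma=2$ and $\nu=1$. By Lemma~\ref{lem:sum} and Proposition~\ref{prop:cert}, the orthogonal union of $x(V_0)$ with $k-k_r$ antipodal pairs is a strict local minimum. It has $d+k$ points and spans $\R^d$. Some $NP_{ab}$ is a negative integer, so~\eqref{eq:shape} provides a positive inner product.

(1) Take $r=7$ and choose cluster sizes that differ by at most one. They satisfy the hypotheses of Proposition~\ref{prop:clusters} as soon as $n_0=d-k+5336$ exceeds an absolute constant.

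(2) For large $d$, the number of vectors $(m_a)$ with sum $n_0$ allowed by Proposition~\ref{prop:clusters} is at least a positive constant times $d^{N_r-1}$. Since $S_r$ spans $\A$, the integer $NP_{ab}$ equals $k_r$ if $a=b$ and is smaller otherwise. By~\eqref{eq:shape}, once the antipodal pairs are removed, two points lie in the same cluster exactly when $n_0g_{ij}<\frac12-k_r$. The congruence class therefore determines the $m_a$ up to order, so each class arises from at most $N_r!$ vectors. This proves the lower bound.

We have $k<k_{r+1}<4^r$ and $N_r\ge8^r$, so $N_r>k^{3/2}$. Finally, a sum of simplices is determined by the dimensions of its simplices, which are $k$ positive integers with sum $d$.
\end{proof}

\begin{remark}
\begin{enumerate}
\item For small $\eta$, the configurations of Proposition~\ref{prop:clusters} are not global minima. By~\eqref{eq:W}, the quantity $n(E+n-k/2)$ tends to
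\[
\varphi(F_0)=\frac{k^2}2-\frac13\sum_{\sigma\in S}\rho(\sigma).
\]
This exceeds $k^2/6$, because $S$ is not closed under addition. For a sum of $k$ simplices whose sizes differ by at most one, the same quantity tends to $k^2/6$. Our counterexamples thus concern local minima only.

\item The restriction $k\ge2668$ comes from the inequality $2^{r-1}+4>3\cdot20$ in Lemma~\ref{lem:biv}, which first holds at $r=7$. A smaller set $S$ that is not a subgroup and satisfies $\kappa>3\rho_*$ in Lemma~\ref{lem:fourier} would lower it.

\item Adding antipodal pairs does not change $d-k$, so the construction gives nothing when $d-k$ is small. In particular, we do not know whether the cross-polytope is the only local minimum for $2d$ points when $d\ge4$.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{albouy} A. Albouy, {\em On a paper of Moeckel on central configurations}, Regul. Chaotic Dyn. {\bf 8} (2003), 133--142.

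\bibitem{ac} A. Albouy and A. Chenciner, {\em Le probl\`eme des $n$ corps et les distances mutuelles}, Invent. Math. {\bf 131} (1998), 151--184.

\bibitem{arm} D. Armentano, L. Bentancur, F. Carrasco, M. Fiori, M. Vald\'es and M. Velasco, {\em Characterization of logarithmic Fekete critical configurations of at most six points in all dimensions}, arXiv:2502.10152.

\bibitem{bcn} A. E. Brouwer, A. M. Cohen and A. Neumaier, {\em Distance-Regular Graphs}, Springer, 1989.

\bibitem{ck} H. Cohn and A. Kumar, {\em Universally optimal distribution of points on spheres}, J. Amer. Math. Soc. {\bf 20} (2007), 99--148.

\bibitem{dragnev} P. D. Dragnev, {\em Log-optimal configurations on the sphere}, Contemp. Math. {\bf 661} (2016), 41--55.

\bibitem{dlt} P. D. Dragnev, D. A. Legg and D. W. Townsend, {\em Discrete logarithmic energy on the sphere}, Pacific J. Math. {\bf 207} (2002), 345--358.

\bibitem{dm} P. D. Dragnev and O. R. Musin, {\em Log-optimal $(d+2)$-configurations in $d$-dimensions}, Trans. Amer. Math. Soc. Ser. B {\bf 10} (2023); arXiv:1909.09909.

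\bibitem{dziobek} O. Dziobek, {\em \"Uber einen merkw\"urdigen Fall des Vielk\"orperproblems}, Astron. Nachr. {\bf 152} (1900), 33--46.

\bibitem{golowich} L. Golowich, {\em From Grassmannian to simplicial high-dimensional expanders}, Proc. 64th IEEE Symposium on Foundations of Computer Science, 2023.

\bibitem{hrs} M. Hampton, G. E. Roberts and M. Santoprete, {\em Relative equilibria in the four-vortex problem with two pairs of equal vorticities}, J. Nonlinear Sci. {\bf 24} (2014), 39--92; arXiv:1208.4204.

\bibitem{ky} A. V. Kolushov and V. A. Yudin, {\em Extremal dispositions of points on the sphere}, Anal. Math. {\bf 23} (1997), 25--34.

\bibitem{klt} L. Kryvonos, L. Liehr and M. A. Taylor, {\em Energy minimization for eight points on the sphere}, arXiv:2609.22077.

\bibitem{kup} W. Kuperberg, {\em Optimal arrangements in packing congruent balls in a spherical container}, Discrete Comput. Geom. {\bf 37} (2007), 205--212.

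\bibitem{musin} O. R. Musin, {\em Majorization and minimal energy on spheres}, SIAM J. Discrete Math. {\bf 35} (2021); arXiv:2001.04067.

\bibitem{smale} S. Smale, {\em Mathematical problems for the next century}, Math. Intelligencer {\bf 20} (1998), no.~2, 7--15.

\bibitem{whyte} L. L. Whyte, {\em Unique arrangements of points on a sphere}, Amer. Math. Monthly {\bf 59} (1952), 606--611.

\end{thebibliography}

\end{document}
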